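\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\M}{{\mathcal M}^n}
\newcommand{\F}{{\mathcal F}^n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A characterization of the mixed discriminant by $n+1$ zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\em Mathematics Subject Classification.} Primary 52A39, 15A15

{\em Key words and phrases.} Mixed discriminant, characterization, determining set, stability, Hermitian matrix}}

\section{Introduction}

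Mixed volumes and mixed discriminants can be recognized from a few functional properties. Milman and Schneider \cite{MS11} showed this for the mixed volume of centrally symmetric convex bodies, and Dulio, Gardner and Peri \cite{DGP16} for the dual mixed volume. For real positive semidefinite $n\times n$ matrices, the result is due to Florentin, Milman and Schneider \cite[Th.~2]{FMS16}: a nonnegative function of $n$ such matrices, additive in each of them, must be a multiple of the mixed discriminant if it vanishes on all $n$-tuples containing two proportional matrices of rank one. This is the closest earlier work, and we know of no later weakening of its hypotheses.

Here we determine how many zeros are really needed. The answer is $n+1$, although the functions in question span a space of dimension $(n(n+1)/2)^n$. No $n$ zeros are sufficient, and we find all sets of $n+1$ zeros that are. For complex Hermitian matrices, the exact number is $n+2$. In the real case the characterization is also stable, with the optimal H\"older exponent and a constant that is polynomial in $n$. The starting point is that $n$ suitable zeros, together with nonnegativity, force a homogeneity property, which spreads one further zero over all singular matrices. The basic statement is Theorem~\ref{main}; its optimality and its stability are Theorems~\ref{min} and~\ref{stab}.

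There is related work in quantum information theory. Marciniak \cite{Mar13} proved that the maps $A\mapsto VAV^*$ and $A\mapsto VA^{\top}V^*$ span exposed rays of the cone of positive maps. This covers the Hermitian version of the theorem of \cite{FMS16} for $n=2$. In that subject it is customary to exploit the vanishing of first derivatives at the zeros of a nonnegative form (see, e.g., \cite{CS11}), as we shall do. Further, the mixed discriminant is the expectation of $A_1\otimes\dots\otimes A_n$ in the totally antisymmetric state, for which self-testing theorems are proved in \cite{SC25,KBA25}. There the measurements are unknown, but the functional is a state on the whole tensor product. Here the test matrices are known, and nonnegativity is assumed only on products.

\section{Statement of the results}

Let $n\ge2$ and $\K\in\{\R,\C\}$. By $\M$ we denote the cone of self-adjoint positive semidefinite $n\times n$ matrices over $\K$, by $I$ the identity matrix, and by $P(A)$ the range of $A$. The {\em mixed discriminant} $D(A_1,\dots,A_n)$ is $1/n!$ times the coefficient of $\lambda_1\cdots\lambda_n$ in $\det(\lambda_1A_1+\dots+\lambda_nA_n)$. It belongs to the class $\F$ of all nonnegative functions $F:(\M)^n\to\R$ that are additive in each variable. Neither symmetry nor continuity is required of the members of $\F$. The zeros of $D$ are described by the following known result.

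\begin{proposition}\label{rado}
{\rm (a)} Subspaces $L_1,\dots,L_k$ of a finite-dimensional vector space contain linearly independent vectors $v_i\in L_i$ if and only if $\dim\sum_{i\in J}L_i\ge|J|$ for all $J\subset\{1,\dots,k\}$.

{\rm (b)} For $A_1,\dots,A_n\in\M$, one has $D(A_1,\dots,A_n)=0$ if and only if $\dim\sum_{i\in J}P(A_i)<|J|$ for some $J\subset\{1,\dots,n\}$.
\end{proposition}

Part (a) is Rado's theorem \cite{Rad42}. Part (b) is due to Panov \cite{Pan87}; over either field it follows from (a) and from (\ref{det}), (\ref{zero}) below.

We say that $n+1$ vectors, or lines through the origin, in $\K^n$ are in {\em general position} if any $n$ of them span $\K^n$.

\begin{theorem}\label{main}
Let $\K=\R$, and let $B_0,\dots,B_n\in\M$ be matrices of rank $n-1$ whose kernels are in general position. If $F\in\F$ satisfies
$$F(B_t,\dots,B_t)=0\quad\mbox{for }t=0,\dots,n,$$
then $F=aD$ with a constant $a\ge0$.
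\end{theorem}

Theorem 2 and Corollary 3 of \cite{FMS16} are contained, respectively, in the two parts of the following consequence.

\begin{corollary}\label{cor}
Let $\K=\R$ and $F\in\F$. Each of the following conditions implies that $F$ is a multiple of $D$.

{\rm (a)} There are vectors $x_0,\dots,x_n$ in general position such that, for each $t$, the function $F$ vanishes whenever two of its arguments are equal to $x_tx_t^*$.

{\rm (b)} There is a constant $c$ with $F(A,\dots,A)\le c\det A$ for all $A\in\M$.
\end{corollary}

Part (b) is immediate. For (a), rescale the vectors so that $\sum x_t=0$, read indices modulo $n+1$, and put $B_t=\sum_{s\ne t,t+1}x_sx_s^*$. This sum has $n-1$ terms, so every term in the expansion of $F(B_t,\dots,B_t)$ has a repeated argument and vanishes. The space $P(B_t)$ is the kernel of the linear form $\ell_t$ which is $1$ at $x_t$, $-1$ at $x_{t+1}$, and $0$ at the other $x_s$. In a linear relation between $\ell_0,\dots,\ell_n$ all coefficients are equal. Hence any $n$ of these forms are independent, and Theorem~\ref{main} applies.

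We call a set of zeros of $D$ in $(\M)^n$ {\em determining} if every $F\in\F$ vanishing on it is a multiple of $D$. Determining subsets of the diagonal can be described completely.

\begin{theorem}\label{crit}
Let ${\mathcal B}\subset\M$ be a set of singular matrices, and let ${\mathcal U}$ be the set of kernels of those $B\in{\mathcal B}$ that have rank $n-1$. Consider the following conditions.

{\rm (i)} There is no decomposition $\K^n=V_1\oplus V_2$ into nonzero subspaces such that each line of ${\mathcal U}$ lies in $V_1$ or in $V_2$.

{\rm (ii)} There is no basis of $\C^n$ in which each line of ${\mathcal U}$ is spanned by a vector with real coordinates.

The set $\{(B,\dots,B):B\in{\mathcal B}\}$ is determining if and only if {\rm (i)} holds, when $\K=\R$, and if and only if {\rm (i)} and {\rm (ii)} hold, when $\K=\C$.
\end{theorem}

In the next theorem, arbitrary zeros of $D$ are admitted.

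\begin{theorem}\label{min}
The least cardinality of a determining set is $n+1$ for $\K=\R$ and $n+2$ for $\K=\C$. For $\K=\R$, the points $(A_{t1},\dots,A_{tn})$, $t=0,\dots,n$, form a determining set if and only if there are vectors $u_0,\dots,u_n$ in general position with $\ker A_{ti}=\R u_t$ for all $t$ and $i$.
\end{theorem}

For $u\ne0$, let $\Pi_u$ be the orthogonal projection onto $u^\perp$. We write $e_1,\dots,e_n$ for the standard basis, $e_0=(e_1+\dots+e_n)/\sqrt n$, and $\|\cdot\|$ for the operator norm.

\begin{theorem}\label{stab}
Let $\K=\R$ and $F\in\F$, and put
$$a=F(I,\dots,I),\qquad \varepsilon=\sum_{t=0}^nF(\Pi_{e_t},\dots,\Pi_{e_t}).$$
Then, for all $A_1,\dots,A_n\in\M$,
$$|F(A_1,\dots,A_n)-aD(A_1,\dots,A_n)|\le45\,n^{9/2}\sqrt{a\varepsilon}\;\|A_1\|\cdots\|A_n\|.$$
\end{theorem}

The exponent $1/2$ of $\varepsilon$ is optimal in every dimension. To see this, let $S$ be a diagonal matrix with $\lfloor n/2\rfloor$ entries $1$, equally many entries $-1$, and zeros otherwise. Put $\theta=2\lfloor n/2\rfloor/n\ge2/3$ and $M=I+\delta S$ with $\delta>0$, and let $F(A_1,\dots,A_n)=D(MA_1M,A_2,\dots,A_n)$. We have $nD(A,I,\dots,I)=\tr A$, and $nD(A,\Pi_u,\dots,\Pi_u)=\ip{u}{Au}$ for unit vectors $u$. This gives $a=1+\theta\delta^2$ and $\varepsilon=\theta\delta^2/n$. At $(S_+,I,\dots,I)$, where $S_+$ is the positive part of $S$, we find $F-aD\ge\theta\delta=\sqrt{\theta n\varepsilon}$. Letting $\delta\to0$, we also see that the constant must grow at least like $\sqrt n$. We do not claim that the power $n^{9/2}$ is optimal.

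Theorem~\ref{main} has no counterpart for the mixed area $V$ of origin-symmetric convex bodies in the plane. Let $U$ be a finite symmetric set of unit vectors spanning $\R^2$, and let $\widehat K$ be the intersection of the supporting halfplanes of $K$ with normals in $U$. The support function of $\widehat K$ interpolates that of $K$ linearly between consecutive vectors of $U$. Hence $V(\widehat K,\widehat L)$ is Minkowski additive and increasing in $K$ and in $L$. It vanishes if one body is a point, and it vanishes at two parallel nondegenerate segments precisely if they are orthogonal to a vector of $U$. Thus it is not a multiple of $V$, although $U$ can be chosen so that it vanishes on any given finite set of zeros of $V$.

\section{Additive functions and seminorms}

We write $A\prec B$ if $B-A\in\M$, and $[v]=vv^*$ for $v\in\K^n$. Let $F\in\F$. As noted in \cite{FMS16}, in each variable $F$ is increasing and homogeneous for positive rational factors, hence for all nonnegative factors. By taking differences, we extend $F$ to a real multilinear form on the self-adjoint matrices. If all arguments but one are fixed in $\M$, then $F(\dots,A,\dots)=\tr(RA)$ with some $R\in\M$. Therefore
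$$f(v_1,\dots,v_n)=F([v_1],\dots,[v_n])$$
is the square of a seminorm in each variable. We also write $f(X)$, where $X$ is the matrix with columns $v_1,\dots,v_n$. This is a nonnegative homogeneous polynomial of degree $2n$ in the real coordinates of $X$, and it determines $F$. From $\det(\sum\lambda_i[v_i])=\lambda_1\cdots\lambda_n|\det X|^2$ we get
\begin{equation}\label{det}
n!\,D([v_1],\dots,[v_n])=|\det X|^2.
\end{equation}
Each $A\in\M$ is a sum of matrices $[v]$ with $v\in P(A)$, and for each $v\in P(A)$ there is $c>0$ with $[v]\prec cA$. Consequently,
\begin{equation}\label{zero}
F(A_1,\dots,A_n)=0\quad\Longleftrightarrow\quad f=0\mbox{ on }P(A_1)\times\dots\times P(A_n).
\end{equation}

We associate with $F$ the set
$$Z=\{0\}\cup\{u\in\K^n\setminus\{0\}:F(\Pi_u,\dots,\Pi_u)=0\}.$$
It is closed and invariant under multiplication by scalars. By (\ref{zero}), a vector $u\ne0$ belongs to $Z$ if and only if $u^*X=0$ implies $f(X)=0$. Moreover, $Z$ contains the kernel of each $B\in\M$ of rank $n-1$ with $F(B,\dots,B)=0$.

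For $\K=\R$, the following lemma is a reformulation of the theorem of \cite{FMS16}, and the invariance used in its proof is Lemma 4 there.

\begin{lemma}\label{all}
If $Z=\K^n$, then $F=aD$ with $a\ge0$.
\end{lemma}

\begin{proof}
The function $f$ vanishes on all singular matrices. For $i\ne j$, the seminorm $v_i\mapsto f(v_1,\dots,v_n)^{1/2}$ thus vanishes at $v_j$, so $f$ does not change when a multiple of $v_j$ is added to $v_i$. Such operations transform an invertible $X$ into ${\rm diag}(1,\dots,1,\det X)$. Hence $f(X)=f(I)|\det X|^2$, and we apply (\ref{det}).
\end{proof}

\section{Proof of the characterization theorems}

Let $F\in\F$, with $f$ and $Z$ as above.

\begin{lemma}\label{torus}
Let $b_1,\dots,b_n\in Z$ be a basis of $\K^n$. If $\sum c_jb_j\in Z$, then $\sum\lambda_jc_jb_j\in Z$ for all real numbers $\lambda_1,\dots,\lambda_n$.
\end{lemma}

\begin{proof}
We use the row vectors $r_j=b_j^*X$ as coordinates of $X$, and regard $f$ as a polynomial in their real coordinates. Since $b_j\in Z$, this polynomial vanishes for $r_j=0$. Since it is nonnegative, its first derivatives vanish there too. Thus each monomial of $f$ has degree at least two in each of $r_1,\dots,r_n$. The total degree is $2n$, so all these degrees are equal to two. If $X'$ has the coordinates $\lambda_1r_1,\dots,\lambda_nr_n$, it follows that
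$$f(X')=(\lambda_1\cdots\lambda_n)^2f(X).$$
We may assume that $u=\sum c_jb_j\ne0$ and, since $Z$ is closed, that all $\lambda_j\ne0$. If $(\sum\lambda_jc_jb_j)^*X=0$, then $u^*X'=0$. Hence $f(X')=0$, and so $f(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b_t$ span $\ker B_t$. Then $b_0,\dots,b_n\in Z$, the last $n$ of these vectors form a basis, and all coordinates of $b_0$ in this basis are nonzero. Lemma~\ref{torus} gives $Z=\R^n$, and Lemma~\ref{all} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Suppose that (i) holds and that $F(B,\dots,B)=0$ for $B\in{\mathcal B}$. The lines of ${\mathcal U}$ lie in $Z$, and by (i) they span $\K^n$. We show by induction on $k\le n$ that $Z$ contains the real span of $k$ vectors $b_1,\dots,b_k$ which are independent over $\K$. This is clear for $k=1$.

Given such vectors with $k<n$, complete them to a basis by $b_{k+1},\dots,b_n\in Z$. By (i), some vector of $Z$ has nonzero coordinates with indices $i\le k$ and $j>k$. By Lemma~\ref{torus}, its other coordinates can be replaced by zero. After rescaling $b_j$ and renumbering, we have $b_1+b_{k+1}\in Z$. The vector $b=b_1+\dots+b_k$ lies in $Z$, and
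$$b_1+b_{k+1}=b-b_2-\dots-b_k+b_{k+1}.$$
Lemma~\ref{torus}, applied to the basis $b,b_2,\dots,b_n$, shows that $Z$ contains the real span of $b,b_2,\dots,b_{k+1}$. This finishes the induction. For $\K=\R$ we have obtained $Z=\R^n$.

Let $\K=\C$, and assume also (ii). We identify the real span of $b_1,\dots,b_n$ with $\R^n$ by taking coordinates, so that $\R^n\subset Z$. By Lemma~\ref{torus}, every real symmetric matrix maps $Z$ into itself. So does every invertible real matrix, being a product of a positive definite matrix and reflections. By (ii), $Z$ contains a vector $x+{\rm i}y$ with independent $x,y\in\R^n$, and hence it contains all such vectors. They are dense, so $Z=\C^n$. In both cases, Lemma~\ref{all} proves the sufficiency.

If (i) fails, let $M$ be the linear map whose adjoint is the identity on $V_1$ and twice the identity on $V_2$. If (ii) fails for a basis $b_1,\dots,b_n$, let $M$ be the conjugate-linear map given by $b_j^*Mv=\overline{b_j^*v}$ for all $j$. In either case, $M$ maps $P(B)$ into itself for each $B\in{\mathcal B}$ of rank $n-1$. The function
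$$f(v_1,\dots,v_n)=|\det(Mv_1,v_2,\dots,v_n)|^2$$
comes from a member of $\F$, namely $n!D(MA_1M^*,A_2,\dots,A_n)$ in the first case and $n!D(N\overline{A_1}N^*,A_2,\dots,A_n)$, where $Mv=N\bar v$, in the second. It vanishes on $P(B)^n$ for all $B\in{\mathcal B}$; if $B$ has rank less than $n-1$, this is because $v_2,\dots,v_n$ are dependent. However, there is a vector $v$ such that $v$ and $Mv$ are independent, so $f$ is positive at some $n$-tuple with $v_1=v_2=v$. Hence the set is not determining.
\end{proof}

\section{Proof of the minimality theorem}

For $\K=\R$, the sets described in Theorem~\ref{min} are determining, by Theorem~\ref{main} and (\ref{zero}). For $\K=\C$, consider the $n+2$ lines spanned by $e_0,e_1,\dots,e_n,e_1+{\rm i}e_2$. The first $n+1$ of them already satisfy (i). A conjugate-linear bijection preserving these $n+1$ lines is a multiple of $v\mapsto\bar v$, and so it moves the last line. This shows (ii), and Theorem~\ref{crit} provides a determining set of $n+2$ points.

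Now let $\K$ be either field, and suppose that a determining set has at most $n+1$ points. It is not empty, and allowing repetitions, we list its points as $(A_{t1},\dots,A_{tn})$, $t=0,\dots,n$. We say that a $\K$-multilinear form $T(v_1,\dots,v_n)$ {\em vanishes at} $t$ if it is zero on $P(A_{t1})\times\dots\times P(A_{tn})$, and that it is {\em admissible} if it vanishes at every $t$. Writing $T=\tau^*(v_1\otimes\dots\otimes v_n)$ with a tensor $\tau$, we see that $f=|T|^2$ comes from the member $\tau^*(A_1\otimes\dots\otimes A_n)\tau$ of $\F$. Therefore,
\begin{equation}\label{adm}
\mbox{each admissible }T\ne0\mbox{ satisfies }|T|=c\,|\det|\mbox{ with some }c>0.
\end{equation}
We say that $T$ {\em splits} if it is the product of two nonzero multilinear forms in complementary nonempty sets of variables. In this case we can choose one variable from each set, fix the others suitably, and give the two chosen variables a common value at which $T\ne0$. By (\ref{adm}), no admissible form splits.

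By Proposition~\ref{rado}, there are sets $J_t\subset\{1,\dots,n\}$ such that
$$L_t=\sum_{i\in J_t}P(A_{ti})\quad\mbox{satisfies}\quad\dim L_t<|J_t|.$$
A form which is alternating in the variables $v_i$, $i\in J_t$, vanishes at $t$.

We assert that every $i$ belongs to some $J_t$, and that
\begin{equation}\label{cap}
\bigcap\{L_s:s\ne t,\ i\in J_s\}=\{0\}\quad\mbox{whenever }i\in J_t,
\end{equation}
where an empty intersection means $\K^n$. Suppose that $x\ne0$ lies in this intersection, and let $\ell\ne0$ be a linear form vanishing on $L_t$. The form
$$\ell(v_i)\det(v_1,\dots,v_{i-1},x,v_{i+1},\dots,v_n)$$
vanishes at $t$. It also vanishes at each $s\ne t$, since the columns with indices in $J_s$ then lie in $L_s$. Thus it is admissible and splits, a contradiction. If $i$ belongs to no $J_t$, the same contradiction arises with arbitrary nonzero $x$ and $\ell$.

Fix $i$, and consider the vector space of all tuples $(\ell_{0i},\dots,\ell_{ni})$ of linear forms on $\K^n$ satisfying
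$$\sum_{t=0}^n\ell_{ti}=0,\qquad \ell_{ti}=0\mbox{ on }L_t,\qquad \ell_{ti}=0\mbox{ if }i\notin J_t.$$
If $i\in J_t$, the annihilators of the spaces $L_s$ in (\ref{cap}) span the dual space. Since $L_t\ne\K^n$, there is then a tuple with $\ell_{ti}\ne0$. A vector space over $\K$ is not a finite union of proper subspaces, so we can choose one tuple such that
\begin{equation}\label{supp}
\ell_{ti}\ne0\quad\Longleftrightarrow\quad i\in J_t.
\end{equation}
It defines a nonzero linear map $M_i=(\ell_{0i},\dots,\ell_{ni})$ from $\K^n$ to the $n$-dimensional space $Y=\{y\in\K^{n+1}:y_0+\dots+y_n=0\}$. For all $t$ and $i$, the space $M_iP(A_{ti})$ lies in the hyperplane $\{y_t=0\}$ of $Y$. Hence
$$T(v_1,\dots,v_n)={\det}_Y(M_1v_1,\dots,M_nv_n)$$
is admissible, where $\det_Y$ is the determinant in some basis of $Y$.

Suppose that $T=0$. By Proposition~\ref{rado}(a), there is a minimal set $U'$ with $\dim\sum_{i\in U'}M_i\K^n<|U'|$. It has at least two elements, since no $M_i$ is zero. Deleting one element, we get a nonempty proper subset $U$ of $\{1,\dots,n\}$. By minimality, $Y'=\sum_{i\in U}M_i\K^n$ has dimension $|U|$, and by Proposition~\ref{rado}(a) the form $T'={\det}_{Y'}(M_iv_i:i\in U)$ is nonzero. Let $T''$ be a nonzero alternating form in the remaining variables. If $J_t$ meets $U$, then $Y'\cap\{y_t=0\}$ is a proper subspace of $Y'$ by (\ref{supp}), so $T'$ vanishes at $t$. Otherwise, $T''$ vanishes at $t$. Thus $T'T''$ is admissible and splits, which is impossible.

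It follows that $T\ne0$. By (\ref{adm}), each $M_i$ is injective, and hence is an isomorphism onto $Y$. Now (\ref{supp}) gives $J_t=\{1,\dots,n\}$ for all $t$. Write $\ell_{t1}(v)=u_t^*v$. Then $u_0,\dots,u_n$ are in general position, and
\begin{equation}\label{incl}
u_0+\dots+u_n=0,\qquad P(A_{ti})\subset L_t\subset u_t^\perp\quad\mbox{for all }t,i.
\end{equation}
By (\ref{zero}), the points $(\Pi_{u_t},\dots,\Pi_{u_t})$ also form a determining set. For $\K=\C$ this contradicts Theorem~\ref{crit}, since all $u_t$ have real coordinates in the basis $u_1,\dots,u_n$. This settles the complex case.

Let $\K=\R$, and suppose that $P(A_{ti})\ne u_t^\perp$ for some $t,i$. Since (\ref{incl}) is symmetric in the indices, we may take $t=0$ and $i=1$. There is a vector $u=\sum_{t=1}^nc_tu_t$ orthogonal to $P(A_{01})$ and not a multiple of $u_0$, so that the $c_t$ are not all equal. Define $M$ by $M^*u_t=c_tu_t$ for $t\ge1$. It maps $u_t^\perp$ into itself for $t\ge1$, and it maps $P(A_{01})$ into $u_0^\perp$, because $M^*u_0=-u$. Therefore $\det(Mv_1,v_2,\dots,v_n)$ is admissible. As $M$ is not a multiple of $I$, this form is nonzero at some $n$-tuple with $v_1=v_2$, contrary to (\ref{adm}). Hence $\ker A_{ti}=\R u_t$ for all $t,i$. In particular, the $n+1$ points are distinct, and Theorem~\ref{min} is proved. \qed

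\section{Proof of the stability theorem}

In this section $\K=\R$, and $g$ is a standard Gaussian vector in $\R^n$. We first bound an average of the values that are assumed to vanish in \cite{FMS16} in terms of $\varepsilon$. Then we compare $F$ with $D$, one variable at a time.

\begin{lemma}\label{quartic}
A nonnegative quartic form $q$ on $\R^n$ satisfies
$$q(u)\le\tfrac12|u|^4\,\E q(g),\qquad \E q(g)\le4n\sum_{k=1}^nq(e_k)+3\sum_{1\le k<l\le n}q(e_k-e_l).$$
\end{lemma}

\begin{proof}
A nonnegative polynomial of degree at most four in one variable $\tau$ is a finite sum $\sum(\alpha\tau^2+\beta\tau+\gamma)^2$. Let $|u|=1$ and $g=y+\tau u$ with $y\perp u$. For fixed $y$, represent $q(y+\tau u)$ in this way. Then $\sum\alpha^2=q(u)$, and the expectation over $\tau$ is $\sum(2\alpha^2+\beta^2+(\alpha+\gamma)^2)\ge2q(u)$. This gives the first inequality.

Next, $\E q(g)=3\sum_kq(e_k)+\sum_{k<l}c_{kl}$, where $c_{kl}$ is the coefficient of $x_k^2x_l^2$ in $q$. Representing $q(\tau e_k+e_l)$ as above, we obtain
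$$c_{kl}=\sum(\beta^2+2\alpha\gamma)\le\sum\bigl(4\alpha^2+4\gamma^2+3(\alpha-\beta+\gamma)^2\bigr).$$
The right side equals $4q(e_k)+4q(e_l)+3q(e_k-e_l)$, and the second inequality follows.
\end{proof}

Let $G$ be a function obtained from $F$ by fixing all but $m\ge0$ arguments in $\M$. The free variables keep their original indices. Put $|G|=G(I,\dots,I)$. Let $G_i(A)$ and $G_{ij}(A,B)$ denote the values of $G$ with $A$ in place $i$, with $B$ in place $j$ in the second case, and with $I$ in the other free places. Define $R_i(G)\in\M$ by $G_i(A)=\tr(R_i(G)A)$, and put
$$\Gamma(G)=\sum_iR_i(G),\qquad q_G(u)=\sum_{i<j}G_{ij}([u],[u]),\qquad h_G(u)=G(\Pi_u,\dots,\Pi_u),$$
$$\kappa_{ij}(G)=\E G_{ij}([g],[g]),\qquad\kappa(G)=\sum_{i<j}\kappa_{ij}(G)=\E q_G(g).$$
Note that $\tr\Gamma(G)=m|G|$.

For a unit vector $u$, insert $I=[u]+\Pi_u$ in each place of $G$ and expand. Let $\mu_\nu\ge0$ be the sum of the terms in which $[u]$ occurs exactly $\nu$ times. Then
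$$|G|=\sum\mu_\nu,\quad h_G(u)=\mu_0,\quad\ip{u}{\Gamma(G)u}=\sum\nu\mu_\nu,\quad q_G(u)=\sum\binom{\nu}{2}\mu_\nu.$$
In particular,
\begin{equation}\label{d}
d_G(u):=\ip{u}{\Gamma(G)u}-|G|+h_G(u)=\sum_{\nu\ge2}(\nu-1)\mu_\nu\ge0.
\end{equation}
From $\nu\le1+\binom{\nu}{2}$ and Lemma~\ref{quartic} we get an approximate form of Pauli's exclusion principle,
\begin{equation}\label{pauli}
\Gamma(G)\prec\bigl(|G|+\tfrac12\kappa(G)\bigr)I.
\end{equation}

\begin{lemma}\label{first}
We have $\kappa(F)\le\frac92n^6\varepsilon$.
\end{lemma}

\begin{proof}
We first show that if $G$ has $m=n-2$ variables and $1\le k<l\le n$, then
\begin{equation}\label{mass}
|G|\le\tfrac32n^3\sum_{t\in\{0,\dots,n\}\setminus\{k,l\}}h_G(e_t).
\end{equation}
For $n=2$ this is trivial, since $h_G=|G|$. Let $n\ge3$ and, without loss of generality, $k=1$, $l=2$. We omit $G$ from the notation for $\Gamma,h,d$ and put $\eta=\sum_{r=3}^nh(e_r)$. From (\ref{d}) and $\tr\Gamma=m|G|$,
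\begin{equation}\label{eta}
\ip{e_1}{\Gamma e_1}+\ip{e_2}{\Gamma e_2}+\sum_{r=3}^nd(e_r)=\eta.
\end{equation}

Let $|u|=1$ and $y\perp u$. Define $\Gamma'$ in the same way as $\Gamma$, but with $\Pi_u$ instead of $I$ in the other free places, and put $\Gamma''=\Gamma-\Gamma'$. By monotonicity, both matrices are positive semidefinite. Using $[y]\prec|y|^2\Pi_u$, we have
\begin{align*}
\ip{u}{\Gamma'u}&=\mu_1\le|G|,&\ip{y}{\Gamma'y}&\le m|y|^2h(u),\\
\ip{u}{\Gamma''u}&=\sum_{\nu\ge2}\nu\mu_\nu\le2d(u),&\ip{y}{\Gamma''y}&\le m|y|^2|G|.
\end{align*}
The Cauchy--Schwarz inequality for $\Gamma'$ and $\Gamma''$ yields
\begin{equation}\label{off}
\ip{u}{\Gamma y}\le|y|\sqrt{m|G|}\,\bigl(\sqrt{h(u)}+\sqrt{2d(u)}\bigr).
\end{equation}
With $s=e_1+\dots+e_n$, inequality (\ref{d}) for $u=e_0$ gives
$$n|G|-nh(e_0)\le\ip{s}{\Gamma s}=\sum_{r=3}^n\ip{e_r}{\Gamma e_r}+\sum_{r=3}^n\ip{e_r}{\Gamma(s-e_r)}+\sum_{r=1}^2\ip{e_r}{\Gamma s}.$$
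The first sum is at most $(n-2)|G|$. In the second we use (\ref{off}), and in the third $\ip{e_r}{\Gamma s}\le(nm|G|\ip{e_r}{\Gamma e_r})^{1/2}$. By (\ref{eta}) and the Cauchy--Schwarz inequality,
$$2|G|\le nh(e_0)+(1+\sqrt2)\,n^{3/2}\sqrt{|G|\eta}\le nh(e_0)+|G|+\tfrac32n^3\eta,$$
which proves (\ref{mass}).

Fix $i<j$, and apply (\ref{mass}) to the function $G$ obtained from $F$ by putting $[e_k-e_l]$ in the places $i$ and $j$. For $t\in\{0,\dots,n\}$, we have $[e_k-e_l]\prec2\Pi_{e_t}$ if $t\notin\{k,l\}$, and
$$\sum_{k<l,\ t\notin\{k,l\}}[e_k-e_l]\prec n\Pi_{e_t},$$
since the sum annihilates $e_t$ and is bounded by the full sum $nI-[s]$. We use the first relation in place $j$ and the second in place $i$, and obtain
$$\sum_{k<l}F_{ij}([e_k-e_l],[e_k-e_l])\le\tfrac32n^3\cdot2n\,\varepsilon=3n^4\varepsilon.$$
Moreover, $q_F(e_k)\le\frac n2d_F(e_k)$, and $\sum_{k=1}^nd_F(e_k)=\sum_{k=1}^nh_F(e_k)\le\varepsilon$ by (\ref{d}). Lemma~\ref{quartic} now gives $\kappa(F)\le2n^2\varepsilon+9\binom n2n^4\varepsilon\le\frac92n^6\varepsilon$.
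\end{proof}

The next proof borrows two familiar devices: successive conditioning, as in the sampling of determinantal processes \cite{HKPV06}, and an estimate of the type of the gentle measurement lemma \cite{Win99}. We write $\|\cdot\|_1$ for the trace norm.

\begin{lemma}\label{second}
If $F(I,\dots,I)=1$ and $0\prec A_i\prec I$ for all $i$, then
$$|F(A_1,\dots,A_n)-D(A_1,\dots,A_n)|\le21\,n^{3/2}\sqrt{\kappa(F)}.$$
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(F)$ and $\kappa_i=\sum_{j>i}\kappa_{ij}(F)$. The left side is at most $1$, so we may assume that $\kappa\le1$. Let $E_i$ be an orthonormal basis of eigenvectors of $A_i$. For any tuple $v=(v_1,\dots,v_k)$ of vectors, $0\le k\le n$, put
$$F_v=F([v_1],\dots,[v_k],\,\cdot\,,\dots,\cdot\,),$$
a function of $m=n-k$ variables, and define $D_v$ likewise. Below, $v$ ranges over $E_1\times\dots\times E_k$ and $x$ over $E_{k+1}$. Since the matrices $[y]$, $y\in E_i$, add up to $I$,
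\begin{equation}\label{sums}
\sum_v|F_v|=1,\qquad\sum_v\kappa_{ij}(F_v)=\kappa_{ij}(F)\quad\mbox{for }k<i<j.
\end{equation}
Put $\Delta_k=\sum_v\bigl||F_v|-|D_v|\bigr|$. Then $\Delta_0=0$, and since the eigenvalues of the $A_i$ lie in $[0,1]$, it suffices to estimate $\Delta_n$.

We choose recursively $k$-dimensional subspaces $W_v$ containing $v_1,\dots,v_k$. Let $Q_v$ and $Q'_v$ be the orthogonal projections onto $W_v^\perp$ and $W_v$, respectively. Write $x=x'+\tau w$ with $x'=Q'_vx$ and a unit vector $w\in W_v^\perp$, and put $W_{v,x}=W_v+\R w$. Here $x',\tau,w$ depend on $v$ and $x$, and
$$\sum_x[x']=Q'_v,\qquad\sum_x\tau^2=m.$$
By (\ref{det}), $D_v$ is a multiple, possibly zero, of the mixed discriminant of the compressions of its arguments to $W_v^\perp$. Hence $|D_{v,x}|=|D_v|\ip{x}{Q_vx}/m$, while $|F_{v,x}|=\ip{x}{R_{k+1}(F_v)x}$. It follows that, for $k<n$,
\begin{equation}\label{step}
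\Delta_{k+1}\le\Delta_k+\sum_v\Bigl\|R_{k+1}(F_v)-\frac{|F_v|}mQ_v\Bigr\|_1.
\end{equation}
We estimate the last sum in three steps.

First, put $\Lambda_k=\sum_v\tr(\Gamma(F_v)Q'_v)$. We assert that
\begin{equation}\label{leak}
\Lambda_k\le2n^2\kappa.
\end{equation}
Let $\lambda=\sum_v\tr(R_{k+1}(F_v)Q'_v)$, so that $0\le\lambda\le\Lambda_k$. Since $Q'_{v,x}=Q'_v+[w]$ and $\sum_x\Gamma(F_{v,x})=\Gamma(F_v)-R_{k+1}(F_v)$,
$$\Lambda_{k+1}=\Lambda_k-\lambda+\sum_{v,x}\ip{w}{\Gamma(F_{v,x})w}.$$
For fixed $v$ and $w$, the function $z\mapsto\ip{w}{\Gamma(F_{v,z})w}^{1/2}$ is a seminorm. By Minkowski's inequality, the last sum is at most $(\sqrt\alpha+\sqrt\beta)^2$, where
\begin{align*}
\alpha&=\sum_{v,x}\ip{w}{\Gamma(F_{v,x'})w}\le\sum_{v,x}\bigl(|F_{v,x'}|+\tfrac12\kappa(F_{v,x'})\bigr)\le\lambda+\tfrac12\kappa,\\
\beta&=\sum_{v,x}\tau^2\ip{w}{\Gamma(F_{v,w})w}=\sum_{v,x}\tau^2\sum_{j>k+1}(F_v)_{k+1,j}([w],[w])\le\tfrac12n\kappa_{k+1}.
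\end{align*}
For $\alpha$ we have used (\ref{pauli}) and $\sum_x[x']=Q'_v\prec I$, for $\beta$ Lemma~\ref{quartic}, and for both (\ref{sums}). Therefore
$$\sqrt{\Lambda_{k+1}}\le\sqrt{\Lambda_k-\lambda+\alpha}+\sqrt\beta\le\sqrt{\Lambda_k}+\sqrt{\kappa/2}+\sqrt{n\kappa_{k+1}/2}.$$
Since $\Lambda_0=0$ and $\sum_i\sqrt{\kappa_i}\le\sqrt{n\kappa}$, this gives (\ref{leak}).

Second, fix $v$ and abbreviate $\Gamma=\Gamma(F_v)$, $p=|F_v|$, $Q=Q_v$, $Q'=Q'_v$ and $\Lambda=\tr(\Gamma Q')\le mp$. The matrix $Q\Gamma Q-pQ$ has trace $-\Lambda$ and rank at most $m$, and by (\ref{pauli}) its eigenvalues are at most $\kappa(F_v)/2$. So its trace norm is at most $m\kappa(F_v)+\Lambda$. Further, $\Gamma-Q\Gamma Q=Q'\Gamma+Q\Gamma Q'$. Write $\Gamma=\Gamma^{1/2}\Gamma^{1/2}$ and bound the trace norm of a product by the product of the Hilbert--Schmidt norms. This shows that each of the two terms has trace norm at most $\sqrt{mp\Lambda}$. Thus $\|\Gamma-pQ\|_1\le m\kappa(F_v)+3\sqrt{mp\Lambda}$. By (\ref{sums}), (\ref{leak}) and the Cauchy--Schwarz inequality,
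\begin{equation}\label{gamma}
\sum_v\frac1m\bigl\|\Gamma(F_v)-|F_v|Q_v\bigr\|_1\le\kappa+3n\sqrt{2\kappa/m}.
\end{equation}

Third, fix $v$ and $k<i<j$. The function $N(y,z)=(F_v)_{ij}([y],[z])^{1/2}$ is a seminorm in each variable. Passing from $(y,z)$ to $(y+z,z)$, then to $(y+z,y)$, and then to $(z,y)$, we find
$$|N(y,z)-N(z,y)|\le N(z,z)+N(y+z,y+z)+N(y,y).$$
For orthogonal unit vectors $y,z$, the right side is at most $\sqrt{8\kappa_{ij}(F_v)}$, by Lemma~\ref{quartic}. Let $y,z$ range over an orthonormal basis of eigenvectors of $R_i(F_v)-R_j(F_v)$. Since $\sum_{y,z}N(y,z)^2=|F_v|$, we get
$$\|R_i(F_v)-R_j(F_v)\|_1\le\sum_{y,z}|N(y,z)^2-N(z,y)^2|\le\sqrt{8\kappa_{ij}(F_v)}\cdot2n\sqrt{|F_v|}.$$
By (\ref{sums}), the sum of these bounds over $v$ is at most $4n\sqrt{2\kappa_{ij}(F)}$. Taking $i=k+1$ and averaging over $j$, we obtain
\begin{equation}\label{sym}
\sum_v\Bigl\|R_{k+1}(F_v)-\frac1m\Gamma(F_v)\Bigr\|_1\le\frac{4n}m\sum_{j>k+1}\sqrt{2\kappa_{k+1,j}(F)}\le4n\sqrt{2\kappa/m}.
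\end{equation}

We insert (\ref{gamma}) and (\ref{sym}) in (\ref{step}) and sum over $k$. Since $\sum_{m=1}^nm^{-1/2}\le2\sqrt n$ and $\kappa\le1$, the result is $\Delta_n\le n\kappa+14\sqrt2\,n^{3/2}\sqrt\kappa\le21\,n^{3/2}\sqrt\kappa$.
\end{proof}

Theorem~\ref{stab} now follows. If $a=0$, then $F=0$ by (\ref{zero}). If $a>0$, we apply Lemmas~\ref{first} and~\ref{second} to $F/a$, note that $21\sqrt{9/2}<45$, and use the homogeneity in each variable. \qed

\begin{thebibliography}{99}

\bibitem{CS11} D. Chru\'sci\'nski and G. Sarbicki, Exposed positive maps: a sufficient condition. arXiv:1111.2012.

\bibitem{DGP16} P. Dulio, R. J. Gardner and C. Peri, Characterizing the dual mixed volume via additive functionals. {\em Indiana Univ. Math. J.} {\bf 65} (2016), 69--91.

\bibitem{FMS16} D. Florentin, V. D. Milman and R. Schneider, A characterization of the mixed discriminant. {\em Proc. Amer. Math. Soc.} {\bf 144} (2016), 2197--2204. Numbering as in arXiv:1309.4798.

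\bibitem{HKPV06} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, Determinantal processes and independence. {\em Probab. Surv.} {\bf 3} (2006), 206--229.

\bibitem{KBA25} A. Konderak, W. Bruzda and R. Augusiak, Robust self-testing of multiqudit supersinglet Slater states via constant number of binary measurements. arXiv:2508.15546.

\bibitem{Mar13} M. Marciniak, Rank properties of exposed positive maps. {\em Linear Multilinear Algebra} {\bf 61} (2013), 970--975.

\bibitem{MS11} V. D. Milman and R. Schneider, Characterizing the mixed volume. {\em Adv. Geom.} {\bf 11} (2011), 669--689.

\bibitem{Pan87} A. A. Panov, On some properties of mixed discriminants. {\em Math. USSR Sbornik} {\bf 56} (1987), 279--293.

\bibitem{Rad42} R. Rado, A theorem on independence relations. {\em Quart. J. Math. Oxford} {\bf 13} (1942), 83--89.

\bibitem{SC25} D. Saha and A. Cabello, Supersinglets can be self-tested with perfect quantum strategies. arXiv:2501.00409.

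\bibitem{Win99} A. Winter, Coding theorem and strong converse for quantum channels. {\em IEEE Trans. Inform. Theory} {\bf 45} (1999), 2481--2485.

\end{thebibliography}

\end{document}
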